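\documentclass[onecolumn,notitlepage,amsmath,amssymb,nofootinbib]{revtex4-1}
\usepackage{bm}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ve}{\varepsilon}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\cU}{{\cal U}}

\begin{document}

\title{Late-time spinoptics in a stationary spacetime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how the helicity of light of frequency $\omega$ changes its motion in a stationary gravitational field over times proportional to $\omega$. Spinoptics has been justified on fixed time intervals, where it displaces a wave packet by much less than its width. We prove that for trapped light, under an ergodicity condition on the rays, the averaged spinoptics equations govern exact solutions of the Maxwell equations up to $t\sim\omega$. At such times the effect can be of order one. If the rays fill invariant tori, the drift of their action variables is quantized: it is fixed by the orbital frequencies and by an integer matrix. We give a static spacetime in which a linearly polarized packet splits into two circularly polarized packets of width $O(\omega^{-1/2})$, whose separation does not tend to zero with the wavelength. On a shorter time scale the quantized drift needs no integrability, and it separates the two helicities in phase space for an open set of stationary metrics.
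\end{abstract}

\maketitle

\section{Introduction}

Our purpose is to find out what the gravitational spin Hall effect does to a beam of light after a long time, and in particular whether gravity can separate its two circular polarizations completely.

Frolov and Shoom \cite{FS} included the helicity $\sigma=\pm1$ in the ray equations of a stationary spacetime by replacing the gravitomagnetic potential $\bm g$ with $\bm g+(\sigma/2\omega)\curl\bm g$. They argued that this small correction accumulates, so that at late times a linearly polarized beam splits in two. They gave no error estimate. A further term of the same order, due to the Berry curvature, is present even in a static field \cite{GBM}. Covariant equations for an arbitrary spacetime were obtained in \cite{Oetal,Fr20} and related to the centroids of wave packets in \cite{HO}. They have been applied to the Kerr metric \cite{FK} and solved analytically in a class of type D spacetimes \cite{Oa26}.

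The relation of such equations to exact fields is known for short times. Collingbourne, Oancea, and Sbierski \cite{COS} proved that the centroid of a Gaussian Maxwell packet in an isotropic medium obeys spin Hall equations with an error $O(\omega^{-2})$ on any fixed time interval. There are fixed-time results for observables in photonic crystals \cite{DL} and in general multicomponent systems \cite{ST}. For the latter, semiclassical propagation has also been controlled up to $t\sim\ln\omega$ \cite{Assal}. On a fixed interval the helicity-dependent shift is $O(\omega^{-1})$, while the packet has the width $\omega^{-1/2}$, so the two helicities overlap almost entirely. As noted recently in \cite{GMTV}, the estimates behind the ray equations need not remain uniform at large times.

Here we treat times $t\sim\omega$, that is, $t\sim l^2/\lambda$ for a wavelength $\lambda$ and a background length scale $l$. We obtain the following results for exact Maxwell fields.
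\begin{enumerate}
\item The integrals of motion of trapped rays evolve according to the averaged spinoptics equations up to $t\sim\omega$, Eq.~(\ref{res1}).
\item If the rays fill tori with actions $J_j$ and frequencies $\nu_j$, then
\be\label{main}
\frac{dJ_j}{dt}=\frac{\sigma}{\pi\omega}\sum_l\nu_lN_{lj}\,.
\ee
The integer $N_{lj}$ counts how many times the direction of the ray covers the sphere when the $l$th and $j$th angles run over their periods.
\item If the frequencies are constant and Diophantine, a packet stays narrow and follows a definite trajectory up to $t\sim\omega$, Eq.~(\ref{traj}). In an explicit example this gives a complete spatial separation of the helicities.
\item Near a single Diophantine torus, Eq.~(\ref{main}) holds up to $t\sim\omega^{1-\beta}$ for small $\beta>0$, without integrability. Such tori with $N\ne0$ exist for an open set of stationary metrics.
\end{enumerate}
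The splitting predicted in \cite{FS} therefore does occur. The term proposed there, however, contributes nothing to Eq.~(\ref{main}).

Section II describes the method and its origins. Section III collects the field equations and the mathematical tools. In Sec.~IV we derive `standard' spinoptics in a form suitable for long times. Section V contains the late-time results and the example, and Sec.~VI discusses their scope. The open set of metrics is constructed in the Appendix. We put $G=c=1$ and measure lengths in units of $l$.

\section{Application of averaging to the propagation of polarized light}

A correction of order $\omega^{-1}$ to the ray equations can have a finite effect if it acts for a time of order $\omega$. This requires trapped light. Accumulation of this kind is familiar in optics. It rotates the speckle pattern in a fiber \cite{DKLZ,LZ} and shifts a beam which winds inside a glass cylinder \cite{BNKH}.

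The difficulty is that a packet usually spreads over the available region well before $t\sim\omega$. An expansion about one ray is then of no use. We follow observables instead, according to this scheme:
\begin{itemize}
\item Write the equations for one helicity as a unitary evolution.
\item Assign an operator to each function on the phase space, in such a way that its time derivative reproduces spinoptics up to $O(\omega^{-2})$.
\item Choose functions whose derivatives do not grow along the rays. By unitarity, the remainder then adds up to only $O(\omega^{-1})$ in a time of order $\omega$.
\item Remove the oscillating part of the spin Hall term by a small change of the function. Only the average survives.
\end{itemize}

The first two steps are known in substance. The corrected ray dynamics of multicomponent waves is due to Littlejohn and Flynn \cite{LF}, and its operator form is proved in \cite{ST}. We derive the version needed for a curved space in order to identify the terms and their signs. The last two steps adapt Anosov's averaging method \cite{Anosov}. Averaging of operators over closed geodesics goes back to Weinstein \cite{Wein}, and was applied to long-time scalar dynamics in \cite{MR}.

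The mechanism behind Eq.~(\ref{main}) is that of the Thouless pump \cite{Thouless}. Martin, Refael, and Halperin \cite{MRH} showed that a spin driven at two frequencies transfers energy between the drives at a rate fixed by a Chern number. Luneau, Dou\c{c}ot, and Carpentier \cite{LDC} studied the resulting splitting of the state of a qubit coupled to two modes. In our problem there is no drive. Its role is played by the orbital oscillations of the photon itself. To our knowledge, this effect has not been found before for light in a gravitational field.

\section{Circularly polarized waves in a stationary spacetime}

\subsection{Evolution equation}

We consider a smooth metric on $\mathbb R\times\Sigma$,
\be\label{metric}
ds^2=-h(dt-g_idx^i)^2+h\gamma_{ij}dx^idx^j\,,\qquad h>0\,.
\ee
We assume that $\Sigma$ is oriented, that $\gamma_{ij}$ is complete, and that $\sup|\bm g|<1$. The bilinear product $(\cdot,\cdot)$ and all vector operations refer to $\gamma_{ij}$. An oriented 3-manifold has a global right-handed orthonormal frame, and we fix one.

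For the fields $\bm F=\bm E+i\sigma\bm H$ the Maxwell equations are \cite{FS}
\be\label{maxwell}
i\partial_t(M\bm F)=\sigma\curl\bm F\,,\qquad
\operatorname{div}(M\bm F)=0\,,\qquad
M\bm F\equiv\bm F+i\sigma[\bm g\times\bm F]\,.
\ee
We allow $\bm E$ and $\bm H$ to be complex. The two values of $\sigma$ are then independent, and positive-frequency solutions have the helicity $\sigma$. The matrix $M$ is Hermitian and positive.

Let $\ve=1/\omega$ and $\psi=(\det\gamma)^{1/4}M^{1/2}\bm F$. The first equation becomes
\be
i\ve\,\partial_t\psi=P\psi\,,\qquad
P=\ve\sigma(\det\gamma)^{1/4}M^{-1/2}\curl M^{-1/2}(\det\gamma)^{-1/4}\,.
\ee
Up to a constant factor, the energy density is the sum of $|\psi|^2$ over the two helicities. The operator $P$ is symmetric and of first order, and its propagation speed is bounded. Hence it is essentially self-adjoint \cite{Chernoff}, and $U_t=e^{-itP/\ve}$ is unitary.

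\subsection{Rays and the polarization form}

Let $z=(x,p)$ be a point of the phase space with $p\ne0$. The eigenvalues $E$ of the leading symbol of $P$ are found from $i\sigma[(\bm p-E\bm g)\times\bm f]=E\bm f$. They are $E=0$ and the two roots of $|\bm p-E\bm g|^2=E^2$. These roots have opposite signs, so all three eigenvalues are simple. We denote the positive one by $H(x,p)$. Thus
\be
|\bm p-H\bm g|=H\,,\qquad \bm n\equiv\bm p/H-\bm g\,,\qquad |\bm n|=1\,.
\ee
For a function $a(z)$ we write $X_a=\partial_pa\cdot\partial_x-\partial_xa\cdot\partial_p$. The flow $G_t$ of $X_H$ describes the null geodesics, with $\dot{\bm x}=\bm n/[1+(\bm n,\bm g)]$. The frequency of the corresponding wave is $\omega H$.

Locally in the phase space, choose a right-handed orthonormal basis $\{\bm e_1,\bm e_2,\bm n\}$ and put $\bm m=(\bm e_1+i\sigma\bm e_2)/\sqrt2$. The unit eigenvector $u$ for the eigenvalue $H$ is a positive multiple of $M^{1/2}\bm m$. We define the following forms on the phase space:
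\be\label{alpha}
\alpha=(\bm e_1,D\bm e_2)-\tfrac12(\curl\bm g,d\bm x)\,,\qquad \Omega=d\alpha\,,
\ee
where $D$ is the covariant differential of $\gamma_{ij}$. Under a rotation of $\bm e_1,\bm e_2$ through an angle $\chi(z)$,
\be\label{gauge}
u\to e^{-i\sigma\chi}u\,,\qquad \alpha\to\alpha-d\chi\,.
\ee
Therefore $\Omega$ is defined globally, although $\alpha$ need not be. The same is true of the vector field $Y$ given by
\be\label{Y}
Ya=\Omega(X_H,X_a)\,.
\ee

The equations of spinoptics are $\dot z=X_H+\sigma\ve Y$. To first order in $\ve$ they follow from the action $\int(p\,dx-\sigma\ve\alpha-H\,dt)$. The first term of $\alpha$ is the Berry connection. The second term alone gives, for $H=1$, the replacement of $\bm g$ proposed in \cite{FS}.

\subsection{Operators and wave packets}

We use the semiclassical Weyl calculus on half-densities \cite{Zw}. All observables have symbols supported in a fixed compact set on which $p\ne0$. We choose the quantization $\Op$ so that their kernels have compact support. Besides the operator norm $\|A\|$ we use the normalized Hilbert--Schmidt norm $\|A\|_2=\ve^{3/2}(\operatorname{tr}A^*A)^{1/2}$. We need the following standard facts.

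(a) The first two terms of the symbol of a scalar operator do not depend on the coordinates. If $A$ and $B$ have the symbols $a+\ve a_1+\dots$ and $b+\ve b_1+\dots$, then $(i/\ve)[A,B]$ has the symbol
\be\label{comm}
X_ab+\ve(X_ab_1-X_ba_1)+O(\ve^2)\,.
\ee

(b) Remainders of symbol expansions are bounded, in both norms, by finitely many derivatives of the symbols. We fix an integer $K$ large enough for all the remainders below, and denote the $C^K$ norm by $|a|_K$. Then
\be\label{norms}
\|\Op(a)\|\le C\sup|a|+C\ve^{1/2}|a|_K\,,\qquad
\|\Op(a)\|_2\le C\|a\|_{L^2}+C\ve^{1/2}|a|_K\,.
\ee

(c) For $z=(x_0,p_0)$ let $\psi_z$ be the normalized Gaussian packet
\be\label{packet}
\psi_z(x)\propto u(z)\exp\left[\frac{ip_0\cdot(x-x_0)}{\ve}-\frac{|x-x_0|^2}{2\ve}\right],
\ee
multiplied by a fixed cutoff in a coordinate chart. An operator $A$ with the leading matrix symbol $A_0$ obeys $A\psi_z=A_0(z)\psi_z+O(\ve^{1/2})$. The completeness relation for Gaussian packets gives, for any Hilbert--Schmidt operator $R$ and any compact set $Z$ in the chart,
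\be\label{bessel}
\int_Z\|R\psi_z\|^2\,d^6z\le C\|R\|_2^2\,.
\ee

The packet (\ref{packet}) obeys the constraint in (\ref{maxwell}) only approximately. The packet $P\psi_z/H(z)$ obeys it exactly, since for it $M\bm F$ is a curl. The two differ by $O(\ve^{1/2})$, and by unitarity this holds at all times. Our statements about $U_t\psi_z$ are thus statements about exact Maxwell fields. Taking both helicities with the same $z$ and $\bm e_1$, one obtains a packet which to leading order is linearly polarized along $\bm e_1$.

\section{`Standard' spinoptics approximation}

\subsection{Reduction to a scalar equation}

Operator identities in this subsection hold to all orders in $\ve$ near the points considered. Since $H$ is a simple eigenvalue, there is a unique formal symbol with the leading term $uu^\dagger$ whose operator obeys \cite{EW,PST}
\be
\Pi^2=\Pi=\Pi^*\,,\qquad [P,\Pi]=0\,.
\ee
The construction is local. By uniqueness it defines $\Pi$ near the whole of our compact set.

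Where $u$ is defined, put $W_0=\Pi\Op(u)$ and $W=W_0(W_0^*W_0)^{-1/2}$. This operator maps scalars to vectors and has the leading symbol $u$. It obeys
\be\label{W}
W^*W=1\,,\qquad WW^*=\Pi\,.
\ee
The second relation holds because $\Pi-WW^*$ is a projector with zero leading symbol. The scalar operator $W^*PW$ has a real symbol $H+\ve H_1+O(\ve^2)$.

\subsection{Transport equation}

We find $H_1$ by comparing two forms of the transport equation. Through any given point $z$ there passes a local solution of $H(x,\nabla S)=E$, where $E=H(z)$. The scalar equation
\be
(W^*PW-E)\big(fe^{iS/\ve}\big)=O(\ve^2)
\ee
has a local solution $f\ne0$, and its transport equation gives $d\varphi/dt=-H_1$ for $\varphi=\arg f$. Applying $W$ we obtain a field $\bm F=(\bm f_0+\ve\bm f_1)e^{iS/\ve}$ with $\bm f_0=|\bm f_0|e^{i\varphi}\bm m$. It solves $\ve\sigma\curl\bm F=EM\bm F$ up to $O(\ve^2)$. The terms of order $\ve$ are
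\be
E\big(\bm f_1-i\sigma[\bm n\times\bm f_1]\big)=\sigma\curl\bm f_0\,.
\ee
The product of the left side with $\bar{\bm m}$ vanishes, so $(\bar{\bm m},\curl\bm f_0)=0$. Since $[\bm m\times\bar{\bm m}]=-i\sigma\bm n$, it follows that
\be
\nabla_{\bm n}\varphi=-\frac\sigma2\big[(\bm e_1,\curl\bm e_1)+(\bm e_2,\curl\bm e_2)\big]
=-\sigma\Big[(\bm e_1,\nabla_{\bm n}\bm e_2)+\frac12(\bm n,\curl\bm n)\Big]\,.
\ee
In the last step we used $(\bm e_1,\curl\bm v)=(\bm n,\nabla_{\bm e_2}\bm v)-(\bm e_2,\nabla_{\bm n}\bm v)$ and its cyclic permutations. As $\curl\bm n=-\curl\bm g$, we have $d\varphi/dt=-\sigma\alpha(X_H)$. This is the usual law of gravitational Faraday rotation \cite{FS}. Hence
\be\label{H1}
H_1=\sigma\alpha(X_H)\,.
\ee

\subsection{Evolution of observables}

For a scalar function $a$, let $a+\ve a_1+\dots$ be the symbol of $W^*\Op(a)W$. The rotation (\ref{gauge}) multiplies $W$ on the right by a unitary scalar operator with the leading symbol $e^{-i\sigma\chi}$. By (\ref{comm}), this changes $a_1$ by $-\sigma X_a\chi$. The quantity $\sigma\alpha(X_a)$ changes by the same amount. Thus $b=a_1-\sigma\alpha(X_a)$ is a globally defined function. It is linear in $a$ and vanishes outside the support of $a$. We define the observable
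\be
\hat a=\Pi\Op(a-\ve b)\Pi\,.
\ee
It has the leading symbol $a\,uu^\dagger$ and obeys the bounds (\ref{norms}). For every local basis, $W^*\hat aW$ has the symbol $a+\sigma\ve\alpha(X_a)+O(\ve^2)$.

By (\ref{W}) we have $W^*[P,\hat a]W=[W^*PW,W^*\hat aW]$. Equations (\ref{comm}) and (\ref{H1}) show that $i/\ve$ times this operator has, up to $O(\ve^2)$, the symbol
\be\label{cartan}
X_Ha+\sigma\ve\big[X_H\,\alpha(X_a)-X_a\,\alpha(X_H)\big]
=X_Ha+\sigma\ve\,\alpha(X_{X_Ha})+\sigma\ve\,\Omega(X_H,X_a)\,.
\ee
Here we used the definition of $d\alpha$ and the identity $[X_H,X_a]=X_{X_Ha}$. To the same accuracy, the right side is the local symbol of the observable assigned to $(X_H+\sigma\ve Y)a$. Both operators are unchanged by multiplication with $\Pi$ on either side, so they are determined by their local scalar symbols. They therefore differ by $O(\ve^2|a|_K)$.

Now let $a_s$ be a smooth family of functions, and integrate the derivative of $U_s^*\hat a_sU_s$ over $s$. The result is that, in either norm,
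\be\label{duhamel}
\|U_t^*\hat a_tU_t-\hat a_0\|\le\int_0^t\big(\|\hat r_s\|+C\ve^2|a_s|_K\big)\,ds\,,\qquad
r_s\equiv(\partial_s+X_H+\sigma\ve Y)a_s\,.
\ee
We call $r_s$ the residual. The constant $C$ does not depend on $t$. No global choice of $\bm e_1,\bm e_2$ was needed. This is essential, since the drift (\ref{main}) occurs only when no such choice exists.

\section{Late-time spinoptics}

\subsection{Averaged equations}

Let $\cU$ be an open region of the phase space invariant under $G_t$. Let $I=(I^1,\dots,I^k)$ be smooth integrals of motion on $\cU$. We make two assumptions:
\begin{enumerate}
\item[(i)] The differentials of the $I$'s are independent, and the map $I:\cU\to I(\cU)$ is proper. In particular, its level sets are compact.
\item[(ii)] On almost every level set, $G_t$ is ergodic for the measure induced by $d^6z$.
\end{enumerate}
These conditions allow closed rays, integrable motion, and chaotic motion. Let $\langle\cdot\rangle$ be the average over a level set. Then $V=\langle YI\rangle$ is a smooth vector field on $I(\cU)$. We denote its flow by $\Phi_\tau$.

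Take a smooth function $f(I)$ of compact support, and a number $T$ such that $\Phi_{-\sigma\tau}$ is defined on this support for $0\le\tau\le T$. For $0\le s\le t\le\omega T$ put
\be
a_s=f\circ\Phi_{\sigma\ve(t-s)}\circ I\,.
\ee
These functions have uniformly bounded derivatives and a common compact support. They obey $X_Ha_s=0$ and $\partial_sa_s=-\sigma\ve\langle Ya_s\rangle$. Their residual is therefore $\sigma\ve w_s$, where $w_s=Ya_s-\langle Ya_s\rangle$. For a fixed $L>0$ define
\be
w_s^L=\frac1L\int_0^Lw_s\circ G_{t'}\,dt'\,,\qquad
c_s=\frac1L\int_0^L(L-t')\,w_s\circ G_{t'}\,dt'\,.
\ee
Integration by parts gives $X_Hc_s=w_s^L-w_s$. Also $\partial_sc_s=O(\ve)$. The corrected family $a_s+\sigma\ve c_s$ thus has the residual $\sigma\ve w_s^L+O(\ve^2)$, with constants depending on $L$. From (\ref{duhamel}) and (\ref{norms}) we obtain
\be\label{estA}
\|U_t^*\hat a_tU_t-\hat a_0\|_2\le CT\sup_s\|w_s^L\|_{L^2}+C_L\,\ve^{1/2}\,.
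\ee
By (ii) and the mean ergodic theorem, $w_s^L\to0$ in $L^2$ as $L\to\infty$. The convergence is uniform in $s$, $t$, and $\ve$, since $w_s$ depends on them only through $\ve(t-s)\in[0,T]$ and so ranges over a compact subset of $L^2$. We let first $\ve\to0$ and then $L\to\infty$. This gives
\be\label{res1}
\lim_{\omega\to\infty}\ \sup_{0\le t\le\omega T}
\Big\|U_t^*\,\widehat{f(I)}\,U_t-\widehat{f_{\sigma t/\omega}(I)}\Big\|_2=0\,,\qquad f_\tau\equiv f\circ\Phi_\tau\,.
\ee

Suppose in addition that each level set carries only one invariant probability measure. Then $w_s^L\to0$ uniformly on $\cU$. Otherwise a limit of time averages would be an invariant measure on some level set with a nonzero mean of $w_s$. The first bound in (\ref{norms}) then shows that (\ref{res1}) holds in the operator norm.

Let $R$ be the difference of the operators in (\ref{res1}) at $t=\omega\tau$. By (c),
\be
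\big\|\big[\widehat{f(I)}-f_{\sigma\tau}(I(z))\big]U_t\psi_z\big\|\le\|R\psi_z\|+O(\ve^{1/2})\,,
\ee
and $\|R\psi_z\|$ is controlled by (\ref{bessel}). We may take for $f$ a narrow bump equal to one at $\Phi_{\sigma\tau}(I(z))$.

We have thus shown the following. \emph{Under (i) and (ii), the energy of an exact Maxwell packet launched at $z$ concentrates at the time $t=\omega\tau$, as $\omega\to\infty$, on the level set $I=\Phi_{\sigma\tau}(I(z))$, provided this averaged trajectory exists. In any compact region this holds outside a set of initial points whose volume tends to zero. If every level set is uniquely ergodic, it holds for all initial points.} The packet is free to spread along the level set.

\subsection{Quantization of the drift}

Suppose now that the level sets are $d$-dimensional tori with action variables $J_1(I),\dots,J_d(I)$. This means that $X_{J_j}=\partial/\partial\theta_j$, where the angles $\theta_j$ have the period $2\pi$, and that $H=H(J)$. Then $X_H=\sum_l\nu_l\,\partial/\partial\theta_l$ with $\nu_l=\partial H/\partial J_l$. Condition (ii) holds if the $\nu_l$ are rationally independent almost everywhere. The case $d=3$ is that of Liouville integrability. For $d<3$ there are further integrals besides the actions.

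The invariant measure is uniform in the angles, so (\ref{Y}) gives
\be\label{VJ}
\langle YJ_j\rangle=\sum_l\nu_l\big\langle\Omega(\partial_{\theta_l},\partial_{\theta_j})\big\rangle
=\frac1{4\pi^2}\sum_{l\ne j}\nu_l\int_{T_{lj}}\Omega\,.
\ee
Here $T_{lj}$ is the 2-torus swept by $(\theta_l,\theta_j)$. The integral does not depend on the remaining angle, because $\Omega$ is closed.

In the global frame, $\bm e_1$, $\bm e_2$, and $\bm n$ are vectors of $\mathbb R^3$. The form $\alpha$ differs from $\bm e_1\cdot d\bm e_2$ by two terms. One is the term with $\curl\bm g$. The other is the connection form of the frame contracted with $\bm e_1\wedge\bm e_2$, and this bivector is determined by $\bm n$. Both terms are global 1-forms, so by the Stokes theorem they do not contribute to (\ref{VJ}). For the polar basis on the unit sphere, $\bm e_1\cdot d\bm e_2=-\cos\Theta\,d\phi$. Hence $d(\bm e_1\cdot d\bm e_2)$ is the pullback by $\bm n$ of the area form, and
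\be\label{v}
\int_{T_{lj}}\Omega=4\pi N_{lj}\,,\qquad
v_j\equiv\langle YJ_j\rangle=\frac1\pi\sum_l\nu_lN_{lj}\,,
\ee
where $N_{lj}=-N_{jl}$ is the degree of the map $\bm n:T_{lj}\to S^2$.

It follows that \emph{the actions of exact Maxwell fields drift according to Eq.~(\ref{main}), in the sense of Eq.~(\ref{res1}).} We add three remarks.
\begin{enumerate}
\item The antisymmetry of $N$ expresses the conservation of $H$. If the frequencies are rationally independent, then $v=0$ only for $N=0$. The integers $N_{lj}$ do not change under a continuous deformation of the metric and the torus.
\item In an axisymmetric spacetime with spatial coordinates $(r,y,\phi)$, consider a torus with $p_\phi\ne0$. The vector $\partial_y-(p_y/p_\phi)\partial_\phi$ is nonzero and is annihilated by $p$. It is never parallel to $\bm n$, since $(\bm p,\bm n)=H[1+(\bm g,\bm n)]>0$. Its normalized part orthogonal to $\bm n$ is a global choice of $\bm e_1$. Then $\Omega$ is exact on the torus and $N=0$. The effect is therefore absent from the usual symmetric examples.
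\item For closed rays ($d=1$) the action does not drift, but the other integrals may. The form $\alpha$ exists near a closed ray. For an integral $a$, the identity (\ref{cartan}) gives $\langle Ya\rangle=-X_a\kappa=X_\kappa a$, where $\kappa=(\nu_1/2\pi)\oint\alpha$. The drift is thus Hamiltonian, and is generated by the total rotation of the polarization per unit time. Here the term of \cite{FS} does contribute, together with the Berry term.
\end{enumerate}

\subsection{Late-time ray trajectories}

More can be said when neighboring rays do not separate. Suppose that a $d$-torus acts smoothly on $\cU$, and that $G_t$ is the shift of its angles by $\nu t$ with a \emph{constant} vector $\nu$. Suppose also that $\nu$ is Diophantine, that is, $|k\cdot\nu|\ge c|k|^{-c'}$ for some $c,c'>0$ and all nonzero $k\in\mathbb Z^d$.

Expand $Y=\sum_kY_k$ in Fourier components with respect to this action, so that $[X_H,Y_k]=i(k\cdot\nu)Y_k$. The components and their derivatives decrease faster than any power of $|k|$. Therefore
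\be
\tilde Y=-\sum_{k\ne0}\frac{Y_k}{i\,k\cdot\nu}
\ee
is a smooth vector field, and $[X_H,\tilde Y]=Y_0-Y$. The flow $\Psi_\tau$ of $Y_0$ commutes with $G_t$.

Let $a$ be any smooth function of compact support, not necessarily an integral of motion. For $0\le s\le t\le\omega T$ put
\be
a_s=a\circ G_{t-s}\circ\Psi_{\sigma\ve(t-s)}\,.
\ee
We require that the supports stay in a fixed compact subset of $\cU$. The derivatives of $a_s$ are uniformly bounded, because the maps $G_t$ belong to a compact group. Since $\partial_sa_s=-(X_H+\sigma\ve Y_0)a_s$, the family $a_s+\sigma\ve\tilde Ya_s$ has the residual
\be
\sigma\ve\big(Y-Y_0+[X_H,\tilde Y]\big)a_s+O(\ve^2)=O(\ve^2)\,.
\ee
Equation (\ref{duhamel}) now gives
\be\label{res2}
\|U_t^*\hat aU_t-\hat a_0\|\le C/\omega\,,\qquad a_0=a\circ G_t\circ\Psi_{\sigma t/\omega}\,,\qquad 0\le t\le\omega T\,.
\ee
The constant depends only on the metric, $T$, the compact set, and finitely many derivatives of $a$.

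Suppose that $\Psi_{\sigma\tau}(z)$ exists for $0\le\tau\le T$, and put
\be\label{traj}
z_\sigma(t)=\big(x_\sigma(t),p_\sigma(t)\big)=G_t\big(\Psi_{\sigma t/\omega}(z)\big)\,.
\ee
The support condition holds for all $a$ supported within a small fixed distance of $z_\sigma(t)$. For such $a$, Eq.~(\ref{res2}) and (c) give
\be
\hat a\,U_t\psi_z=a(z_\sigma(t))\,U_t\psi_z+O(\omega^{-1/2})\,.
\ee
Taking a bump equal to one at $z_\sigma(t)$, we see that only a fraction $O(\omega^{-1})$ of the energy lies outside any ball of fixed radius about $x_\sigma(t)$. Multiplying the bump by $x^i-x^i_\sigma(t)$, we see that the second moments of the energy inside this ball are $O(\omega^{-1})$.

Thus \emph{for constant Diophantine frequencies every packet $\psi_z$ keeps the width $O(\omega^{-1/2})$ and follows the trajectory (\ref{traj}), uniformly for $0\le t\le\omega T$.}

\subsection{Drift near a single torus}

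A non-integrable system has no open region filled with tori, but it may have individual Kolmogorov--Arnold--Moser (KAM) tori. Let $\Lambda$ be a smooth invariant Lagrangian 3-torus, on which the flow is smoothly conjugate to a linear one with Diophantine frequencies $\nu$. For every $q$ there are canonical coordinates $(\theta,J)$ near $\Lambda=\{J=0\}$ in which
\be
H=H^{(q)}(J)+O(|J|^q)\,.
\ee
This is the Birkhoff normal form. It is obtained by inverting $\nu\cdot\partial_\theta$ order by order in $J$. The mean of $YJ_j$ over $\Lambda$ is the number $v_j$ of Eq.~(\ref{v}). Hence there are smooth functions $c_j(\theta)$ with $\nu\cdot\partial_\theta c_j=v_j-YJ_j|_\Lambda$.

Let $\rho=\ve^\beta$ with $0<\beta<1/(2K)$, and choose $q$ so that $\rho^{q-1}\le\ve$. For a smooth $f$ of compact support and $0\le s\le t\le T\rho/\ve$ put
\be
a_s=f\left(\frac{J+\sigma\ve(t-s)v}{\rho}\right).
\ee
On the support of $a_s$ we have $J=O(\rho)$ and $X_HJ=O(\rho^q)$. Each derivative of $a_s$ costs a factor $\rho^{-1}$. The residual of $a_s+\sigma\ve\sum_jc_j\,\partial a_s/\partial J_j$ is
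\be
\sigma\ve\sum_j\big(YJ_j-v_j+X_Hc_j\big)\frac{\partial a_s}{\partial J_j}+O(\rho^{q-1})+O(\ve^2\rho^{-2})\,.
\ee
The bracket vanishes on $\Lambda$ and so is $O(\rho)$. The residual is therefore $O(\ve)$, and its $C^K$ norm is $O(\ve\rho^{-K})$. Since $\ve^{1/2}\rho^{-K}\to0$, the integrand in (\ref{duhamel}) is $O(\ve)$. The term with $c_j$ contributes $O(\ve/\rho)$ at the end points. We obtain
\be\label{res3}
\|U_t^*\hat a_tU_t-\hat a_0\|=O(\rho)\,,\qquad 0\le t\le T\omega^{1-\beta}\,.
\ee
For $z\in\Lambda$, facts (b) and (c) give $\hat a_0\psi_z=f(\sigma\ve tv/\rho)\psi_z+O(\ve^{1/2}\rho^{-K})$.

Thus \emph{at the time $t=\tau\omega^{1-\beta}$ a packet launched on a Diophantine Lagrangian torus is concentrated at $J=\omega^{-\beta}[\sigma\tau v+o(1)]$. If $N\ne0$, the two helicities occupy disjoint regions of the phase space, up to a vanishing fraction of their energy.} The Appendix shows that tori with $N\ne0$ exist for an open set of stationary metrics.

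\subsection{Example: complete splitting in a static spacetime}

Consider the metric $ds^2=-dt^2+\mu^2(dx_1^2+dx_2^2+dx_3^2)$ on $\mathbb R^4$, where
\be\label{mu}
\mu^2=1-\frac14\sum_{j=1}^3\nu_j^2x_j^2\,,\qquad \nu_3=\nu_1+\nu_2\,.
\ee
Here $(\nu_1,\nu_2)$ is a positive Diophantine pair, for example $(1,\sqrt2)$. We use (\ref{mu}) in the ellipsoid where its right side exceeds a small constant $\mu_0^2$. Outside we continue $\mu$ as a smooth positive function which is constant at large distances.

Inside the ellipsoid the spatial Ricci tensor is given by
\be
\mu^2R_{ij}=-\tfrac12\big[(\mu^2)_{,ij}+\delta_{ij}(\mu^2)_{,kk}\big]+3\mu_{,i}\mu_{,j}+\delta_{ij}\mu_{,k}\mu_{,k}\,.
\ee
Its eigenvalues $R_i$ are positive. The density is $R/16\pi$ and the principal pressures are $(R_i-R/2)/8\pi$, where $R=\sum R_i$. The dominant and strong energy conditions therefore hold in the region where the light will move.

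The Hamiltonian obeys $\sum_j(p_j^2+\frac14H^2\nu_j^2x_j^2)=H^2$. We put
\be\label{param}
x_j=A_j\cos\vartheta_j\,,\qquad p_j=-\tfrac12H\nu_jA_j\sin\vartheta_j\,,\qquad I_j=\tfrac14H\nu_jA_j^2\,.
\ee
Then $H=\sum\nu_jI_j$, and for each $j$
\be
p_j\,dx_j=I_j\,d\vartheta_j+\tfrac12H\,d(x_jp_j/H)\,.
\ee
Define $\theta_j=\vartheta_j+\nu_j\,x\cdot p/(2H)$ and $\delta=\theta_3-\theta_1-\theta_2=\vartheta_3-\vartheta_1-\vartheta_2$. Summing over $j$ we find
\be
p\cdot dx=\sum_jI_j\,d\theta_j=J_1\,d\theta_1+J_2\,d\theta_2+I_3\,d\delta\,,\qquad H=\nu_1J_1+\nu_2J_2\,,
\ee
where $J_1=I_1+I_3$ and $J_2=I_2+I_3$.

Fix $I_j>0$ and $0<\delta<\pi$. On the resulting 2-torus $p$ never vanishes, since $\sin\vartheta_1=\sin\vartheta_2=0$ implies $\sin\vartheta_3=\pm\sin\delta$. Hence $\mu^2=\sum p_j^2/H^2$ has a positive minimum there, and the torus lies inside the ellipsoid if $\mu_0$ is small. Let $\cU$ be the open set formed by all such tori which lie inside the ellipsoid. The map $(\vartheta_1,\vartheta_2)\mapsto(\theta_1,\theta_2)$ is homotopic to the identity, and its Jacobian is
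\be\label{jac}
1-H^{-1}\sum_j\nu_jI_j\cos2\vartheta_j=2\mu^2>0\,.
\ee
It is therefore an orientation-preserving analytic diffeomorphism. Thus $(\theta_1,\theta_2,\delta;J_1,J_2,I_3)$ are canonical coordinates on $\cU$, and Secs.~V\,B and V\,C apply with $d=2$.

To find $N_{12}$ we count the points where $\bm p$ is directed along the positive $x_3$ axis. There $\vartheta_1,\vartheta_2\in\{0,\pi\}$ and $\sin(\vartheta_1+\vartheta_2+\delta)<0$. The solutions are $(0,\pi)$ and $(\pi,0)$. At each of them $\partial(p_1,p_2)/\partial(\vartheta_1,\vartheta_2)$ has the sign of $\cos\vartheta_1\cos\vartheta_2=-1$. Hence $N_{12}=-2$, and along the trajectory (\ref{traj})
\be
\frac{dJ_1}{dt}=\frac{2\sigma\nu_2}{\pi\omega}\,,\qquad \frac{dJ_2}{dt}=-\frac{2\sigma\nu_1}{\pi\omega}\,.
\ee
For a packet of frequency $\omega$ we have $H=1$. The amplitudes of its oscillations then obey
\be\label{ampl}
\nu_1A_1^2-\nu_2A_2^2=4(J_1-J_2)=\text{const}+\frac{8\sigma\nu_3}{\pi}\,\frac t\omega\,.
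\ee

It remains to show that the two helicities separate in space. Fix $z\in\cU$ with $H=1$, and any $T>0$ such that $\Psi_\tau(z)$ exists for $|\tau|\le T$. Let $\Delta(\theta,\tau)$ be the squared Euclidean distance between the spatial positions of $\Psi_\tau(z)$ and $\Psi_{-\tau}(z)$, after both are shifted by the angles $\theta=(\theta_1,\theta_2)$. Then
\be
|x_+(t)-x_-(t)|^2=\Delta(\nu t,t/\omega)\,.
\ee
The function $\Delta$ is continuous, and it is analytic in $\theta$. For $\tau>0$ it does not vanish identically in $\theta$. Indeed, $A_j$ is the maximum of $x_j$ on a torus, and by (\ref{ampl}) the two tori have different pairs $(A_1,A_2)$. The zeros of $\Delta$ thus have measure zero in $\mathbb T^2\times[0,T]$.

Given $\eta>0$, choose $D>0$ so that the closed set $\Delta\le D^2$ has relative measure less than $\eta$. As $\omega\to\infty$, the curve $(\nu t,t/\omega)$ becomes uniformly distributed in $\mathbb T^2\times[0,T]$, because $\nu_2/\nu_1$ is irrational. For large $\omega$ it therefore spends less than a fraction $\eta$ of its time in that set.

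The conclusion is the following. \emph{Launch a linearly polarized packet at $z$ in the spacetime (\ref{mu}). For $0\le t\le\omega T$ the exact Maxwell field consists of two packets of opposite helicity, each of width $O(\omega^{-1/2})$. For every $\eta>0$ there is a distance $D>0$, independent of $\omega$, such that for all large $\omega$ the packets are farther apart than $D$ during all but a fraction $\eta$ of this time.} Since $\bm g=0$, the ray equation of \cite{FS} gives no splitting in this spacetime.

\section{Summary}

We have extended spinoptics in a stationary spacetime to times of order $\omega$, with control of the error for exact Maxwell fields. The integrals of motion of trapped rays follow the averaged spin Hall flow. On invariant tori the drift of the actions is given by the orbital frequencies and the integers $N_{lj}$. In the spacetime (\ref{mu}) this drift separates the two circular polarizations by a distance which stays finite as the wavelength tends to zero. This is a gravitational counterpart of the Stern--Gerlach experiment for light. The same equations describe a medium in flat space whose permittivity and permeability both equal $\mu(x)$, so the example applies to such a medium as well.

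The results require trapped rays and an everywhere timelike Killing vector. They say nothing about scattering by a Kerr black hole. The example is not a vacuum solution, and we checked the energy conditions only in the trapping region. Its spatial splitting relies on the exact resonance $\nu_3=\nu_1+\nu_2$. For an open set of metrics we proved the weaker statement that the helicities are resolved in the phase space, at a distance of order $\omega^{-\beta}$. We do not know whether in that case the drift continues through the gaps between the KAM tori up to $t\sim\omega$.

\appendix

\section{An open set of metrics with nonzero drift}

We use two forms of the KAM theorem. The first is Kolmogorov's theorem with explicit estimates \cite{BGGS,LGJV}. Consider an analytic integrable Hamiltonian, bounded on a fixed complex neighborhood of a torus. Suppose that on this torus the frequencies obey $|k\cdot\nu|\ge\zeta|k|^{-3}$, and the inverse Hessian is bounded by $1/\zeta$. Then an analytic perturbation smaller than a constant times a fixed power of $\zeta$ leaves a nearby invariant Lagrangian torus, with the same frequencies and a nondegenerate averaged Hessian. The second form states that such a nondegenerate Diophantine torus persists, as a smooth torus, under all sufficiently $C^\infty$-small perturbations \cite{Salamon}.

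Add to the example a gravitomagnetic potential $g_idx^i=\xi\,x_1x_2\,dx_3$, cut off outside the ellipsoid, with a small constant $\xi>0$. The Hamiltonian becomes $H_\xi=H-\xi Hx_1x_2\dot x_3+O(\xi^2)$, where $\dot x_3$ is the unperturbed velocity. By (\ref{jac}), $d^2\theta=2\mu^2d^2\vartheta$ and $\dot\vartheta_j=\nu_j/2\mu^2$. The average of the coefficient of $\xi$ over $\theta_1,\theta_2$ is therefore
\be
\tfrac14H\nu_3A_1A_2A_3\sin\delta=c\,H^{-1/2}Q\,,\qquad
Q\equiv\sqrt{I_3(J_1-I_3)(J_2-I_3)}\,\sin\delta\,,
\ee
with a constant $c>0$. On the rectangle $0<I_3<\min(J_1,J_2)$, $0<\delta<\pi$, the function $\ln Q$ is strictly concave, and $Q$ vanishes on the boundary. Its regular level sets are thus closed curves. Let $2\pi J_3$ be the area enclosed by such a curve. Then $Q$ is a function of three actions $J_1,J_2,J_3$.

We first check that the Hessian of $Q$ is nondegenerate on a plane $H=\text{const}$ at some point. Put $J_{1,2}=J\pm s$, so that $Q^2=I_3[(J-I_3)^2-s^2]\sin^2\delta$. This is even in $s$, so $\partial^2Q/\partial s\,\partial J_3=0$ at $s=0$. First-order perturbation theory in $s^2$ shows that $\partial^2Q/\partial s^2$ at $s=0$ is the time average of $-Q/(J-I_3)^2$ along the level curve. It is negative. Finally, for $s=0$ the flow of $Q$ obeys
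\be
\dot I_3^{\,2}=I_3(J-I_3)^2-Q^2\,.
\ee
Its period diverges as $Q\to0$, because of the double root at $I_3=J$. The period is thus not constant, and $\partial^2Q/\partial J_3^2\ne0$ on some level curve. There the Hessian is nondegenerate on the plane spanned by $(1,-1,0)$ and $(0,0,1)$. By continuity the same holds with $(\nu_2,-\nu_1,0)$ in place of $(1,-1,0)$, if $\nu_2/\nu_1$ is close to one. We fix a Diophantine pair with this property. We take $\mu_0$ so small that the corresponding 3-torus lies in $\cU$.

The frequencies $\nu_1,\nu_2$ are constant and Diophantine. For any $q$, finitely many steps of averaging over $\theta_1,\theta_2$ therefore give an analytic canonical transformation, close to the identity, after which
\be
H_\xi={\cal H}+O(\xi^q)\,,\qquad {\cal H}=H+\xi cH^{-1/2}Q+O(\xi^2)\,,
\ee
and ${\cal H}$ does not depend on $\theta_1,\theta_2$. The Hamiltonian ${\cal H}$ is integrable. Its action-angle variables are those of $({\cal H}-H)/\xi$, so they are analytic on a complex neighborhood of the torus which does not shrink as $\xi\to0$.

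In these variables the Hessian of ${\cal H}^2/2$ is $\nabla{\cal H}\otimes\nabla{\cal H}+{\cal H}\,{\cal H}''$, where ${\cal H}''=O(\xi)$. Its determinant is $c'\xi^2+O(\xi^3)$. The coefficient $c'$ is a nonzero multiple of the determinant of $Q''$ on the plane $H=\text{const}$, and so does not vanish. The inverse Hessian is then $O(\xi^{-2})$, and the frequencies of nearby tori cover a ball whose radius is at least a power of $\xi$. The vectors in a bounded set which violate $|k\cdot\nu|\ge\zeta|k|^{-3}$ have the measure $O(\zeta)$. Hence some nearby torus satisfies the hypotheses of Kolmogorov's theorem with $\zeta$ equal to a power of $\xi$ which is independent of $q$.

We choose $q$ large and then $\xi$ small. The theorem gives a nondegenerate Diophantine torus of $H_\xi^2/2$. It is also a Diophantine torus of $H_\xi$, whose flow on it differs by a constant rescaling of time. It is homotopic in $\cU$ to the unperturbed 3-torus, whose $(\theta_1,\theta_2)$ sections are the tori of Sec.~V\,E. Therefore $N_{12}=-2$. By the second form of the KAM theorem, every stationary metric sufficiently $C^\infty$-close to this one has a Diophantine Lagrangian torus with the same $N_{12}$.

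\end{document}
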